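\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ca}{\mathcal C}
\newcommand{\im}{\operatorname{im}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[A short proof for genus five over $\F_{64}$]
{A short proof that no curve of genus five over $\F_{64}$ is maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Almeida Filho, Tafazolian and
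Vieira that no curve of genus five over $\F_{64}$ is maximal and that
$N_{64}(5)=140$. On such a curve, Serre duality would determine the
image of the Cartier operator. Apart from one case, which is excluded
by Riemann--Roch, two extractions of square roots then give a plane
equation that allows at most $129$ rational points. No Hasse--Witt
matrix is computed, and trigonal curves need no separate treatment.
We also exclude $141,\dots,144$ points without listing Weil
polynomials, and give a curve whose $140$ points can be counted by hand.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All curves in this paper are smooth, projective and geometrically
irreducible. By the Hasse--Weil theorem, a curve of genus $g$ over
$\F_Q$ has at most $Q+1+2g\sqrt Q$ rational points, and it is
\emph{maximal} when it has exactly this many. The maximum of
$\#C(\F_Q)$ over all curves of genus $g$ is written $N_Q(g)$.

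For $Q=64$ and $g=5$ the bound equals $145$. An example of Howe and the
methods of Howe--Lauter~\cite{HL} left $140$ and $145$ as the only
candidates for $N_{64}(5)$; see~\cite{many}. Five was also the last
undecided genus for maximal curves over $\F_{64}$
\cite[Section~4]{ATT}. Almeida Filho, Tafazolian and Vieira settled
both questions with the following theorem, for which we give a simpler
proof.

\begin{theorem}[{\cite[Theorem~1.1]{ATV}}]\label{thm:main}
No curve of genus five over $\F_{64}$ is maximal, and $N_{64}(5)=140$.
\end{theorem}

As in~\cite{ATV}, we start from the fact that the Cartier operator
$\Ca$ of a maximal curve over $\F_{64}$ satisfies $\Ca^3=0$ on regular
differentials. We draw from it the following description, which is
valid for every even $Q$.

\begin{theorem}\label{thm:structural}
Let $Q$ be a power of two, and let $C/\F_Q$ be a nonhyperelliptic curve
of genus five with $\Ca^3=0$. There are a function $x$ and an effective
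divisor $E$ of degree two, both defined over $\F_Q$, such that
$(x)_\infty=2E$ and $\divi(dx)=4E$. There are two possibilities.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $E=2P$ with $P\in C(\F_Q)$, so that $8P$ is a canonical divisor.
\item $E$ is reduced. In this case $C$ has a plane model
\begin{equation}\label{eq:model}
 \lambda y^4+(\gamma x^2+\mu)y^2+y=p(x)
\end{equation}
with $\lambda,\mu\in\F_Q$, $\gamma\in\F_Q^*$ and $p\in\F_Q[x]$, and
$\#C(\F_Q)\le2Q+1$.
\end{enumerate}
\end{theorem}

This dichotomy and the bound $2Q+1$ were found
in~\cite[Theorem~1.2]{ATV}. The proof given there has three stages.
Trigonal curves are eliminated by computing $\Ca$ on nodal and cuspidal
quintics. The remaining curves are intersections of three quadrics,
which are brought to an additive normal form by a case analysis of a
Hasse--Witt matrix in $23$ parameters. Finally, the cubic resolvent of
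a quartic cover is parametrized and descended to $\F_Q$.

We replace the first two stages by one observation. Suppose that the
kernel of $\Ca$ has basis $dz,\,x^2dz$. If these two differentials lie
in the image of $\Ca$, then Serre duality forces $x\,dz$ to lie there
as well. For the curves in Theorem~\ref{thm:structural} this determines
the whole image. Equation~\eqref{eq:model} then follows, directly over
$\F_Q$, from the fact that a function with zero derivative is a square,
and the point bound is read off the equation. We retain
from~\cite{ATV} the determination of the ranks of $\Ca$ and $\Ca^2$,
and the short arguments that exclude hyperelliptic curves and
case~(i) for a maximal curve. They are proved again below, so no result
of~\cite{ATV} is assumed.

Section~\ref{sec:prelim} contains the background.
The image of $\Ca$ is found in Section~\ref{sec:image}, and the plane
model in Section~\ref{sec:model}. Section~\ref{sec:application} proves
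Theorem~\ref{thm:main}. The two previously known facts that lead from
nonmaximality to the value $140$ receive short proofs in
Appendix~\ref{app:numerical}.

\section{Preliminaries}\label{sec:prelim}

We work over $k=\F_Q$, with $Q$ a power of two. Functions and divisors
are defined over $k$, and angle brackets denote $k$-linear spans. We
put $L(D)=H^0(C,\OO_C(D))$. A curve is called nonhyperelliptic if it is
so over $\bar k$.

\subsection{The Cartier sequence}

Let $z\in k(C)$ be separating. Each $f\in k(C)$ has a unique expression
$f=a^2+b^2z$ with $a,b\in k(C)$, and then $df/dz=b^2$. In particular,
$df=0$ exactly when $f$ is a square. The Cartier operator is given by
\begin{equation}\label{eq:Cartier}
 \Ca(f\,dz)=\sqrt{df/dz}\;dz.
\end{equation}
It does not depend on $z$, it preserves regularity at each point, and
it satisfies $\Ca(h^2\eta)=h\,\Ca(\eta)$. The differentials that it
kills are the exact ones, $h^2dz=d(h^2z)$. From now on, kernels, images
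and powers of $\Ca$ refer to its action on $H^0(C,\omega_C)$. Since $k$
is perfect, the rank--nullity formula holds for this semilinear map.

At any point, the derivative of $z$ with respect to a local parameter
is a square. Hence $\divi(dz)=2B$ for a divisor $B$ of degree $g-1$.
The bundle $\OO_C(B)$ is the canonical theta characteristic;
see~\cite{Mum,SV}. Let $F_*\omega_C$ be the sheaf $\omega_C$, with a
function acting through its square. We have the standard exact sequence
of $\OO_C$-modules (compare~\cite[Section~4]{Ray})
\begin{equation}\label{eq:sequence}
 0\longrightarrow\OO_C(B)\xrightarrow{\ h\mapsto h^2dz\ }F_*\omega_C
 \xrightarrow{\ \Ca\ }\omega_C\longrightarrow0.
\end{equation}
Exactness on the right follows from $\Ca(h^2\tau\,d\tau)=h\,d\tau$,
where $\tau$ is a local parameter. Taking global sections gives
\begin{equation}\label{eq:kernel}
 \ker\Ca=\{h^2dz:h\in L(B)\}.
\end{equation}
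The next lemma is a form of~\cite[Lemma~2.1]{ATV}.

\begin{lemma}\label{lem:rank}
If $C$ is nonhyperelliptic of genus five and $\Ca^3=0$, then
\[
 \im\Ca^2\subset\ker\Ca\subset\im\Ca,
\]
and these spaces have dimensions $1$, $2$ and $3$.
\end{lemma}
\begin{proof}
As $\deg B=4$ and $C$ is nonhyperelliptic, Clifford's theorem
and~\eqref{eq:kernel} give $\dim\ker\Ca\le2$. The three numbers
\[
 \dim(\ker\Ca\cap\im\Ca^i)=\dim\im\Ca^i-\dim\im\Ca^{i+1},
 \qquad i=0,1,2,
\]
are therefore at most two. They are nonincreasing and add up to five,
so they are $2,2,1$. This gives all the assertions.
\end{proof}

\subsection{Two facts on maximal curves}\label{sec:facts}

Let $C$ be maximal over $\F_{q^2}$, where $q=2^m$. We use the following
known properties.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em]
\item\label{M1} The operator $\Ca^m$ vanishes on $H^0(C,\omega_C)$
      \cite[Theorem~3.3]{GT}.
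\item\label{M2} For $P,P_0\in C(\F_{q^2})$, the divisor $(q+1)(P_0-P)$
      is principal. This holds because Frobenius acts on the Jacobian
      as $-q$; see~\cite[Section~1]{KT}.
\end{enumerate}

\section{The image of the Cartier operator}\label{sec:image}

The following lemma is the main step. It holds in every genus.

\begin{lemma}\label{lem:key}
Let $\divi(dz)=2B$, and suppose that $1,x$ is a basis of $L(B)$.
If $dz$ and $x^2dz$ belong to $\im\Ca$, then so does $x\,dz$.
\end{lemma}
\begin{proof}
Identify $\OO_C(2B)$ with $\omega_C$ by $f\mapsto f\,dz$. The
extension~\eqref{eq:sequence} then has a class
\[
 e\in\operatorname{Ext}^1\bigl(\OO_C(2B),\OO_C(B)\bigr)
   =H^1(C,\OO_C(-B)),
\]
and its connecting map $L(2B)\to H^1(C,\OO_C(B))$ is multiplication
by $e$. So, for $f\in L(2B)$, we have $f\,dz\in\im\Ca$ if and only if
$ef=0$. By Serre duality, multiplication
\[
 H^1(C,\OO_C(B))\times L(B)\longrightarrow H^1(C,\OO_C(2B))\simeq k
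\]
is a perfect pairing. Define $\eps:L(3B)\to H^1(C,\OO_C(2B))$ by
$\eps(h)=eh$. Pairing $ef$ with $1$ and $x$, we obtain
\begin{equation}\label{eq:criterion}
 f\,dz\in\im\Ca\quad\Longleftrightarrow\quad\eps(f)=\eps(xf)=0.
\end{equation}
The cases $f=1$ and $f=x^2$ show that $\eps$ kills $1,x,x^2,x^3$.
Hence the right-hand side of~\eqref{eq:criterion} holds for $f=x$.
\end{proof}

\begin{proposition}\label{prop:image}
Let $C/k$ be nonhyperelliptic of genus five with $\Ca^3=0$. There are a
separating function $x$ and an effective divisor $E$ of degree two with
\[
 (x)_\infty=2E,\qquad\divi(dx)=4E,
\]
such that $f\mapsto df/dx$ maps $L(4E)$ onto $\langle1,x^2,x^4\rangle$
with kernel $\langle1,x^2\rangle$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rank}, the line $\im\Ca^2$ is spanned by an exact
regular differential $dz$. Write $\divi(dz)=2B$. Then $B$ is effective
of degree four, and by~\eqref{eq:kernel} the space $L(B)$ has a basis
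$1,x$, with $\ker\Ca=\langle dz,x^2dz\rangle$. This kernel lies in the
three-dimensional space $\im\Ca$, so Lemma~\ref{lem:key} yields
\begin{equation}\label{eq:image}
 \im\Ca=\langle dz,\ x\,dz,\ x^2dz\rangle.
\end{equation}
Applying $\Ca$, we find that $\Ca(x\,dz)$ spans
$\im\Ca^2=\langle dz\rangle$. By~\eqref{eq:Cartier}, $dx/dz$ is a
nonzero constant. We rescale $x$ so that $dx=dz$.

Since $dx$ is regular, $x$ has no pole of odd order. Its polar divisor
thus has the form $2E$, with $0<2E\le B$. Its degree is not two,
because $C$ is nonhyperelliptic. Hence $2E=B$ and $\divi(dx)=4E$.
Finally, the regular differentials are the $f\,dx$ with $f\in L(4E)$.
In view of~\eqref{eq:Cartier}, the last assertion restates our
descriptions of $\im\Ca$ and $\ker\Ca$.
\end{proof}

\section{The plane model and its rational points}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
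Take $x$ and $E$ from Proposition~\ref{prop:image}, and write
$f'=df/dx$. If $E$ is not reduced, it is twice a point of degree one,
which is case~(i). Assume that $E$ is reduced.

\smallskip\noindent\emph{The equation.}
Choose $t\in L(4E)$ with $t'=x^2$. Then $(t+x^3)'=0$, so
\begin{equation}\label{eq:first-root}
 t+x^3=y^2
\end{equation}
for some $y\in k(C)$. The left-hand side has polar divisor $6E$, so $y$
has polar divisor $3E$. In particular $y\in L(4E)$, and therefore
\[
 y'=\alpha+\beta x^2+\gamma x^4,\qquad\alpha,\beta,\gamma\in k.
\]
At a point of $E$, the function $y$ has a pole of order three, so $dy$
has a pole of order four, while $dx$ has a zero of order four. Thus
$y'$ has a pole of order eight, and $\gamma\ne0$. It follows that
$x',t',y'$ form a basis of $\langle1,x^2,x^4\rangle$, and
Proposition~\ref{prop:image} gives
\begin{equation}\label{eq:basis}
 L(4E)=\langle1,x,x^2,t,y\rangle.
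\end{equation}

The function $y+\gamma x^2t+\beta x^3+\alpha x$ lies in $L(8E)$ and has
derivative zero. It is therefore the square of an element of $L(4E)$,
and so a linear combination of $1,x^2,x^4,t^2,y^2$. Hence
\[
 \lambda t^2+\gamma x^2t+\mu y^2+y\in k[x]
\]
for some $\lambda,\mu\in k$. Substituting $t=y^2+x^3$
gives~\eqref{eq:model}. By~\eqref{eq:first-root} and~\eqref{eq:basis},
the canonical embedding of $C$ is $(1:x:x^2:y^2+x^3:y)$. Consequently
$k(C)=k(x,y)$, and a point outside $E$ is determined by the values of
$x$ and $y$.

\smallskip\noindent\emph{The count.}
For $a\in k$, the map
\[
 \varphi_a:k\longrightarrow k,\qquad
 \varphi_a(b)=\lambda b^4+(\gamma a^2+\mu)b^2+b,
\]
is additive. So $\varphi_a(b)=p(a)$ has at most $\#\ker\varphi_a$
solutions $b$. We count the pairs $(a,b)\in k^2$ with $\varphi_a(b)=0$
by fixing $b$. For $b=0$ there are $Q$ of them. For $b\ne0$ the
equation determines $a^2$, since $\gamma\ne0$, and so it determines
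$a$. As $E$ contains at most two rational points,
\[
 \#C(k)\le2+\sum_{a\in k}\#\ker\varphi_a=2+Q+(Q-1)=2Q+1.\qedhere
\]
\end{proof}

\section{Application to \texorpdfstring{$\F_{64}$}{F64}}
\label{sec:application}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that a curve $C/\F_{64}$ of genus five has $145$ rational
points. If $C$ were hyperelliptic, its canonical map would be a double
cover of a curve of genus zero over $\F_{64}$, and $C$ would have at
most $130$ rational points. So $C$ is nonhyperelliptic, and $\Ca^3=0$
by~\ref{M1}.

Since $145>2\cdot64+1$, we are in case~(i) of
Theorem~\ref{thm:structural}: the divisor $8P$ is canonical for some
rational point $P$. Then $L(8P)$ and $L(9P)$ both have dimension five,
so they coincide. But for any other rational point $P_0$,
property~\ref{M2} supplies a function with divisor $9P_0-9P$. It lies
in $L(9P)$ and not in $L(8P)$, which is absurd.

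Thus no curve of genus five over $\F_{64}$ is maximal.
Propositions~\ref{prop:defects} and~\ref{prop:lower} now give
$N_{64}(5)=140$.
\end{proof}

\begin{remark}
Theorem~1.2 of~\cite{ATV} makes two further assertions about the curves
in Theorem~\ref{thm:structural}. We did not need them, but both follow
from the above; here we work over $\bar k$.

First, $C$ is not trigonal. If $|A|$ were a pencil of degree three, the
base-point-free pencil trick for $|2E|$ would give $h^0(2E+A)\ge4$.
Riemann--Roch would then give $h^0(2E-A)\ge1$, and the pencil $|2E|$
would have a base point.

Second, in case~(ii) the cubic resolvent of $x:C\to\PP^1$ is
irreducible and rational. Indeed, $\lambda\ne0$ because $x$ has degree
four. The three pairings of the roots of~\eqref{eq:model} correspond to
the three nonzero differences $v$ of these roots, which are the
solutions of $\gamma x^2=\lambda v^2+\mu+1/v$. The right-hand side is
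not a square in $\bar k(v)$, so this equation is irreducible, with
function field $\bar k(\sqrt v)$.
\end{remark}

\appendix
\section{The values from 140 to 144}\label{app:numerical}

Both propositions below are recorded in~\cite{many}. They are verified
in~\cite[Appendix~B]{ATV}, the first through a list of fifteen
polynomials and the second through an enumeration of $64^2$ pairs for
Howe's example.

For the first we use the same inequality and the same two obstructions
as~\cite{ATV}, but apply them to a single integer. One obstruction is
that the Newton polygon of an abelian variety, normalized to have
slopes in $[0,1]$, has integral vertices~\cite{Man}. The other
is~\cite[Theorem~3.1]{HL}, which in our situation reads as follows.
\emph{No curve over $\F_{64}$ has real Weil polynomial
$(X+16)^nh_0(X)$, where $n>0$ and $h_0$ is the real Weil polynomial of
a nonzero ordinary abelian variety with $h_0(-16)$ squarefree.}

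\begin{proposition}\label{prop:defects}
A curve $C$ of genus five over $\F_{64}$ cannot satisfy
$141\le\#C(\F_{64})\le144$.
\end{proposition}
\begin{proof}
Suppose that it does. Let $\pi_i,\bar\pi_i$, for $1\le i\le5$, be the
eigenvalues of Frobenius, and put $\xi_i=16+\pi_i+\bar\pi_i$. The
$\xi_i$ are nonnegative, they are the roots of a monic integral
polynomial, and their sum $145-\#C(\F_{64})$ lies between one and four.
Let $\xi_1,\dots,\xi_r$ be the nonzero ones, so that $r\ge1$. Their
product $N$ is a positive integer, and $N\le(4/r)^r$ by the inequality
of the means. Hence $r\le4$ and $N\le4$.

Let $\nu$ be a valuation of $\overline{\mathbb Q}$ with $\nu(2)=1$.
For $i\le r$ we have $\nu(\xi_i)\le\nu(N)\le2$, so
$\nu(\pi_i+\bar\pi_i)=\nu(\xi_i)<3$. Since $\pi_i\bar\pi_i=64$, these
two eigenvalues have valuations $\nu(\xi_i)$ and $6-\nu(\xi_i)$. For
$i>r$ both eigenvalues equal $-8$. The Newton slopes smaller than $1/2$
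therefore add up to $\nu(N)/6$. This sum is an integer, so $\nu(N)=0$
and $N\in\{1,3\}$.

The real Weil polynomial of $C$ is $(X+16)^{5-r}h_0(X)$, where
$h_0=\prod_{i\le r}(X+16-\xi_i)$. The isogeny factor of the Jacobian
belonging to $h_0$ has only the slopes $0$ and $1$, so it is ordinary.
As $h_0(-16)=\pm N$ is squarefree, this contradicts the theorem of Howe
and Lauter.
\end{proof}

For the lower bound we take a fiber product of Artin--Schreier curves,
in the manner of van der Geer and van der Vlugt~\cite{GV}. We make no
claim as to whether the resulting curve is isomorphic to Howe's.

\begin{proposition}\label{prop:lower}
Let $s\in\F_8$ be a root of $X^3+X+1$, and put
\[
 f(x)=s\Bigl(x^2+x+\frac1{x^2+x}\Bigr).
\]
The curve $C/\F_{64}$ whose function field is defined by
\[
 w_1^2+w_1=f(x),\qquad w_2^2+w_2=f(1/x)
\]
has genus five and $140$ rational points.
\end{proposition}
\begin{proof}
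Put $\delta(Y)=\#Y(\F_{64})-65$. If $Y\to\PP^1$ is a Galois cover over
$\F_{64}$ with group $(\mathbb Z/2)^2$, the Jacobian of $Y$ is
isogenous over $\F_{64}$ to the product of the Jacobians of the three
intermediate double covers~\cite[Theorem~B]{KR}. So $g(Y)$ and
$\delta(Y)$ are the sums of the corresponding numbers for those covers.

For $c\ne0$, let $A_c$ be the elliptic curve $w^2+w=u+c/u$. By
rescaling $u$, the curve $w^2+w=au+b/u$ with $ab\ne0$ is isomorphic to
$A_{ab}$. At $u=1,s,\dots,s^6$, the function $u+s/u$ takes the values
\[
 s^3,\quad s^3,\quad 1,\quad s^2,\quad 0,\quad s^2,\quad 1.
\]
The elements of $\F_8$ of trace zero are $0,s,s^2,s^4$. Including the
two points over $u=0,\infty$, we get $\#A_s(\F_8)=2\cdot3+2=8$. The
trace of Frobenius is thus $1$ over $\F_8$ and $1-16=-15$ over
$\F_{64}$. Conjugate curves have the same number of points, so
\[
 \delta(A_s)=\delta(A_{s^2})=\delta(A_{s^4})=15.
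\]

Let $H$ be the curve $w^2+w=f(x)$, and put $u=x^2+x$. Then $H$ is a
$(\mathbb Z/2)^2$-cover of the $u$-line. Its intermediate
Artin--Schreier covers have right-hand sides
\[
 u,\qquad su+s/u,\qquad(s+1)u+s/u.
\]
Since $s(s+1)=s^4$, they are $\PP^1$, $A_{s^2}$ and $A_{s^4}$. Hence
$g(H)=2$ and $\delta(H)=30$.

Each of the two equations of $C$ defines a double cover of the $x$-line
isomorphic to $H$. Their sum has right-hand side
\[
 f(x)+f(1/x)=s(x^2+x^{-2}+1)=\zeta+(\zeta+s^2)^2+(\zeta+s^2),
 \qquad\zeta=s^4(x+x^{-1}),
\]
so it defines the curve $w^2+w=\zeta$, which is $A_{s^8}=A_s$. All
three double covers are geometrically irreducible, so $C$ is a
geometrically irreducible $(\mathbb Z/2)^2$-cover of the $x$-line.
We conclude that
\[
 g(C)=2+2+1=5,\qquad\#C(\F_{64})=65+30+30+15=140.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV}
G.~B. Almeida Filho, S.~Tafazolian and S.~C. Vieira,
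\emph{Nonexistence of maximal curves of genus five over $\F_{64}$},
arXiv:2609.36456 (2026).

\bibitem{ATT}
N.~Arakelian, S.~Tafazolian and F.~Torres,
\emph{On the spectrum for the genera of maximal curves over small
fields}, Adv. Math. Commun. \textbf{12} (2018), 143--149.

\bibitem{GT}
A.~Garcia and S.~Tafazolian,
\emph{Certain maximal curves and Cartier operators},
Acta Arith. \textbf{135} (2008), 199--218.

\bibitem{many}
G.~van der Geer, E.~W. Howe, K.~E. Lauter and C.~Ritzenthaler,
\emph{Tables of curves with many points}, \url{https://manypoints.org},
entry for $Q=64$, $g=5$, as reported in~\cite{ATV}.

\bibitem{GV}
G.~van der Geer and M.~van der Vlugt,
\emph{How to construct curves over finite fields with many points},
arXiv:alg-geom/9511005 (1995).

\bibitem{HL}
E.~W. Howe and K.~E. Lauter,
\emph{New methods for bounding the number of points on curves over
finite fields}, in: Geometry and Arithmetic, Eur. Math. Soc.,
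Z\"urich, 2012, 173--212; arXiv:1202.6308.

\bibitem{KR}
E.~Kani and M.~Rosen,
\emph{Idempotent relations and factors of Jacobians},
Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{KT}
G.~Korchm\'aros and F.~Torres,
\emph{Embedding of a maximal curve in a Hermitian variety},
Compositio Math. \textbf{128} (2001), 95--113.

\bibitem{Man}
Yu.~I. Manin,
\emph{The theory of commutative formal groups over fields of finite
characteristic}, Russian Math. Surveys \textbf{18} (1963), no.~6, 1--83.

\bibitem{Mum}
D.~Mumford,
\emph{Theta characteristics of an algebraic curve},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem{Ray}
M.~Raynaud,
\emph{Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{SV}
K.-O. St\"ohr and J.~F. Voloch,
\emph{A formula for the Cartier operator on plane algebraic curves},
J. Reine Angew. Math. \textbf{377} (1987), 49--64.

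\end{thebibliography}

\end{document}
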